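\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\inr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\LCD}{LCD}
\DeclareMathOperator{\gw}{width}

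\title{Sharp and universal bounds for the smallest singular value\\ under low-rank perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an $n\times n$ matrix and let $U,V$ be independent $n\times k$ Gaussian matrices. For $M$ of rank exactly $n-k$, Shah and Silwal showed that $s_n(M+UV^T)$ exceeds $\eps\,s_{n-k}(M)/(nk)$ except with probability $O(\sqrt\eps)+e^{-cn}$. We determine the true lower tail. With $K=\sqrt k+k(\sum_{i\le n-k}s_i(M)^{-2})^{1/2}$, the probability that $s_n(M+UV^T)\le\eps/K$ is of order $\eps\log(e/\eps)$, for \emph{every} matrix of rank $n-k$ and every $\eps\le1$. The upper bound also holds for all matrices of larger rank, and a single extra column in $U,V$ removes the logarithm. For rank $n-k$ we then prove the same upper bound for all sub-Gaussian entries, including random signs, up to an additive term $Ce^{-ck}$ that cannot be avoided. On the way we extend the Rudelson--Vershynin invertibility theorem to the restriction of a random matrix to an arbitrary subspace.
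\end{abstract}

\section{Introduction}

Smoothed analysis \cite{ST} asks how an algorithm behaves when a worst-case input is slightly perturbed at random. In numerical linear algebra the central quantity is the condition number $s_1(A)/s_n(A)$ of the perturbed matrix $A$, where $s_1\ge\dots\ge s_n$ are the singular values. The numerator is controlled by the triangle inequality, so the problem is to bound $s_n(A)$ from below. For dense noise this was done by Sankar, Spielman and Teng.

\begin{theorem}[\cite{SST}]\label{thm:SST}
If $M$ is any real $n\times n$ matrix and $G$ has i.i.d.\ $\mathcal N(0,1)$ entries, then $\p(s_n(M+G)\le\eps/\sqrt n)\le C\eps$ for all $\eps>0$.
\end{theorem}

Shah and Silwal replaced $G$ by a product $UV^T$ of two $n\times k$ Gaussian matrices, which can be stored and applied to a vector at cost $O(nk)$. Their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{SS}}]\label{thm:SS}
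Suppose $k\le n/2$, $\rank M=n-k$ and $s_{n-k}(M)<n$. If $U,V\in\R^{n\times k}$ have i.i.d.\ $\mathcal N(0,1)$ entries, then
\[
\p\Big(s_n(M+UV^T)\le\frac{\eps}{nk}\,s_{n-k}(M)\Big)\le C\sqrt\eps+e^{-cn}.
\]
\end{theorem}

\subsection{Motivation for a sharper theory}

Theorem~\ref{thm:SST} has the right scale and the right tail, and it asks nothing of $M$. It also has analogues for discrete noise \cite{RV08,JSS}. For low-rank noise we know of no result with these features. Theorem~\ref{thm:SS} requires the rank of the noise to equal the nullity of $M$, which is unstable and rarely known. Its threshold and its tail are, as we shall see, both too pessimistic. Finally, an example in \cite[Section 3.1]{SS} shows that it fails for random signs when $k=1$, which suggests that the phenomenon might be specific to Gaussians. This paper addresses all of these points.

\subsection{Our results}

Throughout, $1\le k\le n$. For $0\le r\le k$ and $\rank M\ge n-r$, put
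\begin{equation}\label{eq:K}
\tau_r=\Big(\sum_{i=1}^{n-r}\frac1{s_i(M)^2}\Big)^{1/2},\qquad
K_r=\frac{\sqrt r+k\tau_r}{\sqrt{k-r+1}},\qquad
K=K_k=\sqrt k+k\tau_k .
\end{equation}
Our first result identifies $1/K$ as the scale of the smallest singular value.

\begin{theorem}[Theorem~\ref{thm:main} simplified]\label{thm:intro-main}
Let $U,V\in\R^{n\times k}$ have i.i.d.\ $\mathcal N(0,1)$ entries. For every real $M$ of rank at least $n-k$ and every $0<\eps\le1$,
\[
\p\big(s_n(M+UV^T)\le\eps/K\big)\le C\eps\log(e/\eps).
\]
For every $M$ of rank exactly $n-k$, this probability is also at least $c\,\eps\log(e/\eps)$. The constants $C,c>0$ are absolute.
\end{theorem}

The rank condition in the upper bound is necessary, since otherwise $M+UV^T$ is always singular. The $k$ smallest singular values of $M$ play no role in that bound.

To compare with Theorem~\ref{thm:SS}, write $s=s_{n-k}(M)$ and note that $K\le\sqrt k+k\sqrt n/s$. For $s\le\sqrt{nk}$ the threshold improves from $\eps s/(nk)$ to at least $\eps s/(2k\sqrt n)$, and for all $s<n$ it is multiplied by at least $\sqrt k/2$. At the same time, the failure probability drops from $\sqrt\eps+e^{-cn}$ to $\eps\log(e/\eps)$. By the lower bound, nothing more than a constant can be gained for any matrix covered by Theorem~\ref{thm:SS}. For complex noise we find the tail $\eps^2\log(e/\eps)$, where \cite{SS} has $\eps+e^{-cn}$.

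The next result shows what is gained when the noise has more columns than it needs.

\begin{theorem}[Theorem~\ref{thm:main}(c) simplified]\label{thm:intro-over}
With $U,V$ as above, if $0\le r<k$ and $\rank M\ge n-r$, then for all $\eps>0$,
\[
\p\big(s_n(M+UV^T)\le\eps/K_r\big)\le C\eps .
\]
\end{theorem}

Thus one spare column restores the linear tail of Theorem~\ref{thm:SST}. For invertible $M$, the case $r=0$ bounds $\p(s_n(M+UV^T)\le\eps/\sqrt n)$ by $C\eps\sqrt k/s_n(M)$. The corresponding bound in \cite[Theorem 1.4]{SS} has leading term of order $\sqrt\eps\,(1+nk/s_n(M))$. We do not claim that our bounds are attained by every matrix of rank larger than $n-k$.

Our last result removes the Gaussian assumption.

\begin{theorem}[Theorem~\ref{thm:subg} simplified]\label{thm:intro-subg}
Let $U,V\in\R^{n\times k}$ have i.i.d.\ sub-Gaussian entries of mean $0$ and variance $1$. For every real $M$ of rank $n-k$ and every $0<\eps\le1$,
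\[
\p\big(s_n(M+UV^T)\le\eps/K\big)\le C\eps\log(e/\eps)+Ce^{-ck},
\]
where $C,c>0$ depend only on the sub-Gaussian parameter.
\end{theorem}

No assumption is made on the singular vectors of $M$, on its norm, or on the ratio $n/k$. So the obstruction found in \cite{SS} costs only a probability that is exponentially small in $k$. For random signs, neither the term $e^{-ck}$ nor the rank hypothesis can be dropped (Remark~\ref{rmk:signs}).

\subsection{Previous techniques and our approach}

The proof of Theorem~\ref{thm:SS} diagonalizes $M$, inverts $A=M+UV^T$ by a Schur complement, and bounds each factor in operator norm. The formula for the inverse needs the exact rank, and the norm bounds discard the cancellation between $U$ and $V$. We use that formula only for our lower bound.

For the upper bounds we treat the two factors one after the other. The role of $U$ is to produce matrices $X,Y$ of small Frobenius norm with
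\[
MX+UY=I .
\]
We then show that, for fixed $U$, the randomness of $V$ alone makes $\|A^{-1}\|_F$ at most of order $\sqrt k\|X\|_F+\|Y\|_F$, with a tail of order $1/t$. Two ingredients here are borrowed. Testing the inverse on a random vector is the device of \cite{SST}. Our choice of $X,Y$ is modelled on the analysis of the randomized range finder by Halko, Martinsson and Tropp \cite{HMT}.

Without rotation invariance, both steps reduce to one problem: bound the point $x$ of a fixed $k$-dimensional affine subspace that solves $V^Tx=y$. We impose the $k$ equations one at a time and follow a potential that is nearly a supermartingale. The last few equations require small ball estimates. For these we use the least common denominator and the level-set argument of Rudelson and Vershynin \cite{RV08,RV09}. Their nets have size exponential in $n$, while we have only $k$ random vectors to pay for a union bound. We therefore construct nets for the nearly integral vectors of an arbitrary $k$-dimensional subspace, of size independent of $n$.

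\subsection{Where does the gain come from?}

Take $k=1$ and $M=\diag(0,1,\dots,1)$. The top left entry of $(M+uv^T)^{-1}$ is
\[
\frac{1+\sum_{i\ge2}u_iv_i}{u_1v_1}.
\]
Cauchy--Schwarz bounds the numerator by about $n$, but its actual size is $\sqrt n$. Requiring $|u_1|,|v_1|\ge\sqrt\eps$ separately fails with probability about $\sqrt\eps$, but $|u_1v_1|\ge\eps$ fails only with probability about $\eps\log(e/\eps)$.

\subsection{Related works}

\paragraph{Low-rank noise.}
The closest work is \cite{SS}. The same perturbation was studied earlier under the name of additive preprocessing by Pan and coauthors \cite{PQZ,PZ}. They show that a suitably scaled $M+UV^T$ is likely to be well conditioned once $k$ reaches the numerical nullity of $M$. Sifuentes, Gimbutas and Greengard \cite{SGG} use it to solve rank-deficient systems. We are not aware of a two-sided estimate in this line of work.

\paragraph{Other works.}
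Chenakkod, Derezi\'nski, Dong and Rudelson \cite{CDDR} construct a perturbation that is stored in linear space and gives every matrix condition number $O(n)$. It is not of low rank, so their theorem and ours are complementary. Letwin and Polavarapu \cite{LP} study the product of a fixed square matrix $B$ and a random one, and identify $1/\|B^{-1}\|_F$ as the scale of its smallest singular value. This corresponds to the case $M=0$, $k=n$ of Proposition~\ref{prop:onesided}. Jain, Sah and Sawhney \cite{JSS} show that, for dense discrete noise, bounds cannot be uniform over all shifts. Remark~\ref{rmk:signs} records a low-rank counterpart.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $B^+$ for the pseudoinverse, and $P_H$ for the orthogonal projection onto $H$. The field $\F$ is $\R$ or $\C$, and $\beta=1$ or $2$ accordingly. A \emph{standard Gaussian} vector or matrix has i.i.d.\ entries, which are $\mathcal N(0,1)$ over $\R$ and have independent $\mathcal N(0,1/2)$ real and imaginary parts over $\C$. For independent standard Gaussian $U,V$, the products $UV^*$ and $UV^T$ have the same law. The norm of an object that fails to exist, such as the inverse of a singular matrix, is $\infty$. We write $\E[W;\mathcal E]$ for $\E[W\one_{\mathcal E}]$. The positive constants $C,c$ may change from line to line. They are absolute, except in Section~\ref{sec:subg}.

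\section{Preliminaries}

We collect four elementary facts.

\begin{lemma}\label{lem:anti}
Let $g\in\F$ be standard Gaussian. For all $a\in\F$, $\sigma\ge0$ and $\eps>0$,
\[
\p(|a+g|\le\eps)\le\eps^\beta\qquad\text{and}\qquad\p(|1+\sigma g|\le\eps)\le(2\eps)^\beta .
\]
\end{lemma}
\begin{proof}
The density of $g$ is at most $1/\sqrt{2\pi}$ over $\R$ and $1/\pi$ over $\C$, which gives the first bound. For the second we may assume $\eps\le1/2$ and $\sigma>0$, so that only points $z$ with $|z|\ge1/2$ matter. Maximizing over $\sigma$, the density of $\sigma g$ at $z$ is at most $1/(|z|\sqrt{2\pi e})$ over $\R$ and $1/(\pi e|z|^2)$ over $\C$.
\end{proof}

The next lemma is a Frobenius-norm form of the test vector argument of \cite{SST}.

\begin{lemma}\label{lem:test}
Let $Z$ be a random matrix and $g$ an independent real standard Gaussian vector. Then
\begin{equation}\label{eq:test}
\p(\|Z\|_F\ge t)\le6\,\p(\|Zg\|\ge t/2).
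\end{equation}
Consequently, if $B$ is a fixed matrix and $\p(\|Zx\|\ge t)\le(\|Bx\|/t)^\beta+\delta$ for all $x\ne0$ and $t>0$, then $\p(\|Z\|_F\ge t)\le24(\|B\|_F/t)^\beta+6\delta$. The matrix $Z$ is allowed to be undefined on some event.
\end{lemma}
\begin{proof}
Given $Z$, the variable $\|Zg\|^2$ has mean $\|Z\|_F^2$ and second moment at most $3\|Z\|_F^4$. By the Paley--Zygmund inequality, $\|Zg\|\ge\|Z\|_F/2$ with probability at least $3/16$. Where $Z$ is undefined, both norms are infinite. This proves \eqref{eq:test}. For the consequence, condition on $g$ and use $\E\|Bg\|^\beta\le\|B\|_F^\beta$.
\end{proof}

The following facts about Gaussian matrices are classical; see \cite{Edelman,Szarek,HMT}. We include a proof that covers both fields.

\begin{lemma}\label{lem:gauss}
Let $G\in\F^{r\times k}$ be standard Gaussian, with $1\le r\le k$.
\begin{enumerate}[(a)]
\item If $r<k$, then $\E\|G^+\|_F^\beta\le C\,(r/(k-r+1))^{\beta/2}$.
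\item If $r=k$, then $\p(\|G^{-1}\|_F\ge t)\le C(\sqrt k/t)^\beta$ for $t>0$.
\item If $r=k$, then $\p(s_k(G)\le u/\sqrt k)\ge cu^\beta$ for $0<u\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $1/\|G^+e_1\|$ is the distance from the first row of $G$ to the span of the others. By rotation invariance, for every fixed $x$,
\begin{equation}\label{eq:chi}
\|G^+x\|\ \text{ has the law of }\ \|x\|/\|g_{k-r+1}\|,
\end{equation}
where $g_p$ denotes a standard Gaussian vector in $\F^p$. For $p\ge2$ we have $\E\|g_p\|^{-\beta}\le Cp^{-\beta/2}$, so integrating \eqref{eq:test} gives (a). Part (b) follows from \eqref{eq:chi} and Lemmas~\ref{lem:anti} and~\ref{lem:test}.

Part (c) is clear for $k=1$. For $k\ge2$, let $G_0$ consist of the first $k-1$ rows, let $g^*$ be the last row, and let $w$ be a unit vector spanning $\ker G_0$. The row vector $a^*=(-g^*G_0^+,\,1)$ satisfies $a^*G=(g^*w)w^*$. Hence $s_k(G)\le|g^*w|/\|a\|$. Since the range of $G_0^+$ is $w^\perp$, the standard Gaussian $g^*w$ is independent of $a$. Given $G_0$, the norm $\|g^*G_0^+\|$ has the law of $\|G_0^+g_{k-1}\|$. By \eqref{eq:chi}, $\|a\|^2$ therefore has the law of $1+\|g_{k-1}\|^2/\|g_2\|^2$, with the two vectors independent. This is at least $k$ with probability at least $c$, and $\p(|g^*w|\le u)\ge cu^\beta$.
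\end{proof}

The logarithm in our theorems comes from the last lemma.

\begin{lemma}\label{lem:log}
Let $W\in[0,\infty]$ be random, let $0<\eps\le1$, and put $I=\E\min\{1,(\eps W)^\beta\}$.
\begin{enumerate}[(a)]
\item If $\p(W\ge t)\le C_0t^{-\beta}+\delta$ for all $t>0$, where $C_0\ge1$, then $I\le2C_0\eps^\beta\log(e/\eps)+\delta$.
\item If $\p(W\ge t)\ge c_0\min\{1,t^{-\beta}\}$ for all $t>0$, then $I\ge c_0\eps^\beta\log(e/\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $I=\int_0^1\p(W\ge u^{1/\beta}/\eps)\,du$ and $\int_0^1\min\{1,\eps^\beta/u\}\,du=\eps^\beta(1+\beta\log(1/\eps))$.
\end{proof}

\section{Proof of the Gaussian theorems}\label{sec:gauss}

The following statement contains Theorems~\ref{thm:intro-main} and~\ref{thm:intro-over} and their complex versions, because $1/s_n(A)=\|A^{-1}\|\le\|A^{-1}\|_F$.

\begin{theorem}\label{thm:main}
Let $M\in\F^{n\times n}$, let $U,V\in\F^{n\times k}$ be independent standard Gaussian matrices, and put $A=M+UV^*$.
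\begin{enumerate}[(a)]
\item If $\rank M\ge n-k$, then $\p(\|A^{-1}\|_F\ge K/\eps)\le C\eps^\beta\log(e/\eps)$ for $0<\eps\le1$.
\item If $\rank M=n-k$, then $\p(\|A^{-1}\|\ge K/\eps)\ge c\,\eps^\beta\log(e/\eps)$ for $0<\eps\le1$.
\item If $0\le r<k$ and $\rank M\ge n-r$, then $\p(\|A^{-1}\|_F\ge K_r/\eps)\le C\eps^\beta$ for $\eps>0$.
\end{enumerate}
\end{theorem}

The main step is an estimate in which only $V$ is random.

\begin{proposition}\label{prop:onesided}
Let $M,X\in\F^{n\times n}$, $U\in\F^{n\times k}$ and $Y\in\F^{k\times n}$ be fixed, with $MX+UY=I$. Put
\[
\Phi=\big(k\|X\|_F^2+\|Y\|_F^2\big)^{1/2}.
\]
If $V\in\F^{n\times k}$ is standard Gaussian, then $\p(\|(M+UV^*)^{-1}\|_F\ge t)\le C(\Phi/t)^\beta$ for all $t>0$.
\end{proposition}

The best choice of $X,Y$ gives $\Phi^2=\tr\big((UU^*+MM^*/k)^{-1}\big)$. The choice $k=n$, $U=Y=I$, $X=0$ recovers Theorem~\ref{thm:SST}. Since $A^{-1}=(A^{-1}M)X+(A^{-1}U)Y$, we bound $A^{-1}U$ and $A^{-1}M$ on single vectors. We use repeatedly that a polynomial which is nonzero at the origin is almost surely nonzero at a Gaussian point. This makes every matrix inverted in the next two proofs almost surely invertible.

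\begin{lemma}\label{lem:U}
Let $N$ be a fixed invertible matrix, $P$ a fixed orthogonal projection, and $U,V$ as in Proposition~\ref{prop:onesided}. For every $y\in\F^k$ and $t>0$,
\[
\p\big(\|P(N+UV^*P)^{-1}Uy\|\ge t\big)\le(\|y\|/t)^\beta .
\]
\end{lemma}
\begin{proof}
We may assume $\|y\|=1$. The standard Gaussian vector $v=Vy$ is independent of the matrix $N_0=N+U(I-yy^*)V^*P$, and $N+UV^*P=N_0+(Uy)v^*P$. With $z=PN_0^{-1}Uy$, the Sherman--Morrison formula gives
\[
P(N+UV^*P)^{-1}Uy=\frac{z}{1+v^*z}.
\]
Condition on $N_0$. If $z\ne0$, the norm of this vector is $1/\big|\|z\|^{-1}+g\big|$, where $g=v^*z/\|z\|$ is standard Gaussian. Now apply Lemma~\ref{lem:anti}.
\end{proof}

\begin{lemma}\label{lem:M}
Let $M,U,V$ be as in Proposition~\ref{prop:onesided}, with $M$ invertible, and let $A=M+UV^*$. For every $x\in\F^n$ and $t>0$,
\[
\p(\|A^{-1}Mx\|\ge t)\le C(\sqrt k\,\|x\|/t)^\beta .
\]
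\end{lemma}
\begin{proof}
We may assume $\|x\|=1$. Put $P=I-xx^*$ and $h=V^*x$. Then $h$ is standard Gaussian in $\F^k$ and independent of $V^*P$. Moreover,
\[
A=M+Uhx^*+UV^*P\qquad\text{and}\qquad A^{-1}Mx=x-A^{-1}Uh .
\]
We bound the components orthogonal and parallel to $x$, using a different conditioning for each.

First, $PA^{-1}Mx=-PA^{-1}Uh$. Condition on $h$ and apply Lemma~\ref{lem:U} with $N=M+Uhx^*$ and $y=h$. This gives
\[
\p(\|PA^{-1}Mx\|\ge t/2)\le\E(2\|h\|/t)^\beta\le(2\sqrt k/t)^\beta .
\]
Second, condition on $V^*P$ and put $\zeta=x^*(M+UV^*P)^{-1}Uh$, which is then a multiple of a standard Gaussian. By Sherman--Morrison, $x^*A^{-1}Uh=\zeta/(1+\zeta)$, so $x^*A^{-1}Mx=1/(1+\zeta)$. By Lemma~\ref{lem:anti}, this has modulus at least $t/2$ with probability at most $(4/t)^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onesided}]
Suppose first that $M$ is invertible. For fixed $b$ we have $A^{-1}b=A^{-1}M(Xb)+A^{-1}U(Yb)$. Lemma~\ref{lem:M}, and Lemma~\ref{lem:U} with $P=I$, give
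\[
\p(\|A^{-1}b\|\ge t)\le C\,t^{-\beta}\big(k\|Xb\|^2+\|Yb\|^2\big)^{\beta/2}.
\]
The claim follows from Lemma~\ref{lem:test}, with $B$ a constant multiple of $\sqrt kX$ stacked on $Y$.

For singular $M$, choose invertible $M_j\to M$. Then $J_j=M_jX+UY\to I$, and the case already proved applies to $M_j$ with the pair $XJ_j^{-1},YJ_j^{-1}$. The map $A\mapsto\|A^{-1}\|_F$ is continuous into $[0,\infty]$. So Fatou's lemma gives $\p(\|A^{-1}\|_F>t')\le C(\Phi/t')^\beta$ for every $t'>0$, and we let $t'$ increase to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $r=k$ in parts (a) and (b), and write $\tau=\tau_r$. As in \cite{SS}, the singular value decomposition and rotation invariance let us assume $M=\diag(M_1,M_2)$. Here the diagonal $r\times r$ block $M_1$ holds the $r$ smallest singular values, and $M_2$ is diagonal with $\|M_2^{-1}\|_F=\tau$. Let $U_1,V_1$ be the first $r$ rows of $U,V$, and let $U_2,V_2$ be the remaining rows. Empty blocks have norm zero.

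\medskip\noindent\emph{Upper bounds.}
Almost surely $U_1U_1^+=I$. Then, whatever $M_1$ is, the matrices
\[
X=\begin{bmatrix}0&0\\-M_2^{-1}U_2U_1^+&M_2^{-1}\end{bmatrix},\qquad
Y=\begin{bmatrix}U_1^+&0\end{bmatrix}
\]
satisfy $MX+UY=I$. With $\omega=\|U_1^+\|_F$, averaging over $U_2$ gives
\[
\E[\Phi^2\mid U_1]=\omega^2+k\tau^2(1+\omega^2)\le\bar\Phi^2,
\qquad\text{where }\ \bar\Phi=\sqrt k\,\tau+(1+\sqrt k\,\tau)\,\omega .
\]
The function $u\mapsto\min\{1,u^{\beta/2}\}$ is concave and nondecreasing. Hence Proposition~\ref{prop:onesided} and Jensen's inequality yield
\begin{equation}\label{eq:master}
\p(\|A^{-1}\|_F\ge t)\le C\,\E\min\{1,(\bar\Phi/t)^\beta\}.
\end{equation}
If $r<k$, then Lemma~\ref{lem:gauss}(a) gives
\[
(\E\bar\Phi^\beta)^{1/\beta}\le\sqrt k\,\tau+C(1+\sqrt k\,\tau)\sqrt{\frac r{k-r+1}}\le CK_r,
\]
and (c) follows. If $r=k$, then $K=\sqrt k(1+\sqrt k\tau)$, so $\bar\Phi\le KW$ with $W=(1+\omega)/\sqrt k$. By Lemma~\ref{lem:gauss}(b), $\p(W\ge t)\le Ct^{-\beta}$. Now (a) follows from \eqref{eq:master} and Lemma~\ref{lem:log}(a).

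\medskip\noindent\emph{Lower bound.}
Here $M_1=0$ and $U_1,V_1$ are square. As observed in \cite{SS}, the Schur complement of the block $U_1V_1^*$ in $A$ is exactly $M_2$. So the top left $k\times k$ block of $A^{-1}$ equals
\[
(V_1^*)^{-1}\big(I+V_2^*M_2^{-1}U_2\big)U_1^{-1}.
\]
Let $a,b$ be unit vectors with $\|U_1a\|=s_k(U_1)$ and $\|V_1b\|=s_k(V_1)$, each with an independent uniformly random sign or phase. By rotation invariance, $a$ and $b$ are uniform on the sphere, and $a,b,s_k(U_1),s_k(V_1)$ are independent. Testing the block against $V_1b$ on the left and $U_1a$ on the right gives
\begin{equation}\label{eq:lower}
\|A^{-1}\|\ge k\,|\zeta|\,W_UW_V,\qquad\zeta=b^*a+(V_2b)^*M_2^{-1}(U_2a),
\end{equation}
where $W_U=1/(\sqrt k\,s_k(U_1))$ and $W_V=1/(\sqrt k\,s_k(V_1))$. The variables $\zeta,W_U,W_V$ are independent.

Given $a$ and $b$, the vectors $U_2a$ and $V_2b$ are independent standard Gaussians. Thus $\E|\zeta|^2=1/k+\tau^2\ge K^2/(2k^2)$. The two summands of $\zeta$ have fourth absolute moments at most $3/k^2$ and $9\tau^4$, so $\E|\zeta|^4\le C(\E|\zeta|^2)^2$. By Paley--Zygmund, $|\zeta|\ge K/(3k)$ with probability at least $c$.

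By Lemma~\ref{lem:gauss}(c), both $W_U$ and $W_V$ satisfy the hypothesis of Lemma~\ref{lem:log}(b). Conditioning on $W_U$, we get
\[
\p(W_UW_V\ge3/\eps)\ge c\,\E\min\{1,(\eps W_U/3)^\beta\}\ge c\,\eps^\beta\log(e/\eps).
\]
Together with \eqref{eq:lower}, this proves (b).
\end{proof}

\begin{remark}\label{rmk:sym}
The independence of $U$ and $V$ is essential. Let $M$ be real and positive semidefinite of rank $n-k$, and take $V=U$. Then \eqref{eq:lower} holds with $b=a$, and $\zeta\ge(1+\tr M^+)/4$ with probability at least $3/16$. Hence, for $0<\eps\le1$,
\[
\p\Big(s_n(M+UU^T)\le\frac{\eps}{k(1+\tr M^+)}\Big)\ge c\sqrt\eps .
\]
If $k\le n/2$ and all nonzero eigenvalues of $M$ equal $s$, then $k\tr M^+\ge nk/(2s)$. So both $nk$ and $\sqrt\eps$ are correct in the symmetric model. The argument in \cite{SS} that $\sqrt\eps$ is unavoidable concerns this model, and does not conflict with Theorem~\ref{thm:main}.
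\end{remark}

\subsection{Application to linear systems}

A linear solver needs a perturbation that is small compared with $M$, and a bound on the resulting condition number.

\begin{corollary}\label{cor:cond}
Let $M$ be real with $\|M\|=1$, let $0<\delta\le1$, and let $U,V\in\R^{n\times k}$ be independent standard Gaussian matrices with $k=2r\le n$. With probability at least $1-C\eps-2e^{-n/2}$, the matrix $A=M+(\delta/n)UV^T$ satisfies $\|A-M\|\le9\delta$ and
\[
\frac{s_1(A)}{s_n(A)}\le\frac{10}\eps\Big(\frac n\delta+\frac{2\sqrt{rn}}{s_{n-r}(M)}\Big).
\]
\end{corollary}
\begin{proof}
We may assume $s_{n-r}(M)>0$. The standard bound $\p(\|U\|>\sqrt n+\sqrt k+t)\le e^{-t^2/2}$ \cite{DS} shows that $\|U\|,\|V\|\le3\sqrt n$ except with probability $2e^{-n/2}$. Apply Theorem~\ref{thm:main}(c) to $(n/\delta)M$, for which $K_r\le1+2(\delta/n)\sqrt{rn}/s_{n-r}(M)$.
\end{proof}

So if at most $r$ singular values of $M$ lie below $\delta\sqrt{r/n}$, then noise of rank $2r$ gives condition number $O(n/(\delta\eps))$. Theorem~\ref{thm:SST} gives the same guarantee for dense noise of comparable norm.

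\section{Sub-Gaussian perturbations}\label{sec:subg}

In this section all matrices are real. We fix a random variable $\xi$ with
\begin{equation}\label{eq:xi}
\E\xi=0,\qquad\E\xi^2=1,\qquad\E e^{t\xi}\le e^{\nu^2t^2/2}\quad(t\in\R).
\end{equation}
Constants may now depend on $\nu$. The entries of $U,V\in\R^{n\times k}$ and of the vector $v\in\R^n$ are independent copies of $\xi$, and $v_1,\dots,v_k$ are the columns of $V$.

\begin{theorem}\label{thm:subg}
If $\rank M=n-k$, then for all $0<\eps\le1$,
\[
\p\big(\|(M+UV^T)^{-1}\|_F\ge K/\eps\big)\le C\eps\log(e/\eps)+Ce^{-ck}.
\]
\end{theorem}

We deduce it from the following estimate, applied once to $U$ and once to $V$.

\begin{proposition}\label{prop:interp}
Fix a $k$-dimensional subspace $L\subseteq\R^n$ and vectors $x_0\in\R^n$, $y\in\R^k$. If $V^T$ is injective on $L$, let $x$ be the unique point of $x_0+L$ with $V^Tx=y$. Otherwise put $\|x\|=\infty$. Then for all $t>0$,
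\[
\p(\|x\|\ge t)\le C\,\frac{\sqrt k\,\|x_0\|+\|y\|}{t}+Ce^{-ck}.
\]
\end{proposition}

Taking $x_0=0$ and using Lemma~\ref{lem:test} gives a corollary of independent interest. Its case $n=k$ is the theorem of Rudelson and Vershynin \cite{RV08}.

\begin{corollary}
If $Q\in\R^{n\times k}$ is fixed and has orthonormal columns, then for all $\eps>0$,
\[
\p\big(s_k(V^TQ)\le\eps/\sqrt k\big)\le C\eps+Ce^{-ck}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:subg}]
Let the columns of $Q$ be an orthonormal basis of $\ker M^T$. When $U^TQ$ is invertible, define
\[
Y=(Q^TU)^{-1}Q^T,\qquad X=M^+(I-UY),\qquad Z=\begin{bmatrix}\sqrt k\,X^T&Y^T\end{bmatrix}.
\]
Put $\Phi=\|Z\|_F$. Since $Q^T(I-UY)=0$, the columns of $I-UY$ lie in the range of $M$. Hence $MX+UY=I$.

The range of $Y^T$ is $\ker M^T$, and we have $U^TY^T=I$ and $U^TX^T=0$. So for fixed $z'\in\R^n$ and $z\in\R^k$, the vector $\sqrt kX^Tz'+Y^Tz$ is the point of $\sqrt k(M^+)^Tz'+\ker M^T$ that $U^T$ maps to $z$. By Proposition~\ref{prop:interp}, its norm is at least $t$ with probability at most
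\[
C\big(k\|(M^+)^Tz'\|+\|z\|\big)/t+Ce^{-ck}.
\]
As $\|M^+\|_F=\tau_k$, Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:Phi}
\p(\Phi\ge t)\le CK/t+Ce^{-ck}.
\end{equation}

Now fix $U$ with $\Phi<\infty$, and let $A=M+UV^T$. Suppose $V^T$ is injective on $\ker M$. For any $b$, the point $x\in Xb+\ker M$ with $V^Tx=Yb$ satisfies $Ax=MXb+UYb=b$. Thus $A$ is invertible and $x=A^{-1}b$. Proposition~\ref{prop:interp} and Lemma~\ref{lem:test} now give
\[
\p(\|A^{-1}\|_F\ge K/\eps\mid U)\le C\min\{1,\eps\Phi/K\}+Ce^{-ck}.
\]
This also holds trivially when $\Phi=\infty$. Take expectations, and use \eqref{eq:Phi} and Lemma~\ref{lem:log}(a) with $W=\Phi/K$.
\end{proof}

It remains to prove Proposition~\ref{prop:interp}. We may assume that $k$ exceeds any given constant, since otherwise $Ce^{-ck}\ge1$ for a suitable $C$. We use five standard results.
\begin{enumerate}[(F1)]
\item \emph{Hanson--Wright inequality} \cite{RV13}. If $\dim H=m$, then
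\[
\p\big(\big|\|P_Hv\|^2-m\big|\ge t\big)\le2\exp(-c\min\{t^2/m,t\}).
\]
In particular, $\E(\|P_Hv\|^2-m)^2\le Cm$ and $\p(\|P_Hv\|<\sqrt m/2)\le2e^{-cm}$.
\item \emph{Norm bound} \cite[Theorem 5.39]{V12}. If $\dim L=k$, then $\p(\|V^TP_L\|>C_1\sqrt k)\le2e^{-k}$. Indeed, in an orthonormal basis of $L$, the rows are independent isotropic sub-Gaussian vectors in $\R^k$.
\item \emph{Sudakov minoration} \cite[Section 7.4]{V18}. For a bounded set $T\subset\R^n$, let $\gw(T)=\E\sup_{x\in T}\inr gx$ with $g$ standard Gaussian. Then $T$ contains a $\rho$-net of itself of size at most $\exp(C\gw(T)^2/\rho^2)$.
\item \emph{Esseen's inequality} \cite[Lemma 7.17]{TV}. A random vector $S$ in $\R^d$, $d\in\{1,2\}$, satisfies
\[
\p(\|S\|\le\eps)\le C\eps^d\int_{\|\theta\|\le1/\eps}|\E e^{i\inr\theta S}|\,d\theta .
\]
\item \emph{Tensorization} \cite[Lemma 2.2]{RV08}. If $\zeta_1,\dots,\zeta_m$ are independent and $\p(|\zeta_i|\le t)\le\Gamma t$ for all $t\ge t_0$, then $\p(\sum_i\zeta_i^2\le t_0^2m)\le(C\Gamma t_0)^m$.
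\end{enumerate}

\subsection{A weighted small ball estimate}

Let $\gamma,\alpha\in(0,1/16]$ be parameters, to be fixed in Lemma~\ref{lem:structure}. Following \cite{RV09}, the \emph{least common denominator} of a unit vector $x\in\R^n$ is
\[
\LCD(x)=\inf\big\{\theta>0:\dist(\theta x,\Z^n)<\min\{\gamma\theta,\alpha\sqrt k\}\big\}.
\]
For $b=0$, the next lemma is the small ball bound of \cite{RV09}. The weight lets us control a small ball event and a large deviation at the same time. Estimates of this kind, and the use of exponential weights to prove them, appear in the work of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}.

\begin{lemma}\label{lem:smallball}
There are $C_2\ge1$ and $c_2>0$, depending only on $\nu$, with the following property. Let $H$ be a subspace of dimension $d\in\{1,2\}$ whose unit vectors all have $\LCD$ at least $D$. Then for $\|b\|\le1$ and $\eps\ge C_2/D$,
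\[
\E\big[e^{\inr vb};\ \|P_Hv\|\le\eps\big]\le C_2\big((\eps/\gamma)^d+e^{-c_2\alpha^2k}\big).
\]
\end{lemma}
\begin{proof}
Let $\widetilde\p$ be the probability measure with density $e^{\inr vb}/\E e^{\inr vb}$. The denominator is at most $e^{\nu^2/2}$, so it suffices to bound $\widetilde\p(\|P_Hv\|\le\eps)$.

Let $\xi'$ be an independent copy of $\xi$. By Paley--Zygmund and Chebyshev, there is a constant $R\ge1$ such that the event $\mathcal E=\{|\xi-\xi'|\ge1,\ |\xi|\le R,\ |\xi'|\le R\}$ has probability at least $c$. Under $\widetilde\p$ the coordinates of $v$ are independent. On $[-R,R]$, each has density at least $e^{-R-\nu^2/2}$ with respect to the law of $\xi$. Since $1-\cos(2\pi u)\ge8\dist(u,\Z)^2$, their characteristic functions $\phi_j$ satisfy
\[
1-|\phi_j(t)|^2\ge c\,\E\big[1-\cos(t(\xi-\xi'));\mathcal E\big]
\ge c\,\E\Big[\dist\Big(\frac{t|\xi-\xi'|}{2\pi},\Z\Big)^2\,\Big|\,\mathcal E\Big].
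\]
Using $|\phi_j|\le\exp(-(1-|\phi_j|^2)/2)$ and multiplying over $j$, we get
\[
|\widetilde\E e^{i\inr\theta v}|\le\exp\Big(-c\inf_{1\le u\le2R}\dist\Big(\frac{u\theta}{2\pi},\Z^n\Big)^2\Big).
\]
If $\theta\in H$ and $\|\theta\|\le D/R$, then $\|u\theta/2\pi\|<D$. The distance above is then at least $\min\{\gamma\|\theta\|/2\pi,\alpha\sqrt k\}$. So the characteristic function is at most $e^{-c\gamma^2\|\theta\|^2}+e^{-c\alpha^2k}$ in modulus, and (F4) gives the claim for $\eps\ge R/D$.
\end{proof}

\subsection{Nets that do not depend on the ambient dimension}

Fix a $k$-dimensional subspace $L$. Its leverage scores $\ell_i=\|P_Le_i\|^2$ lie in $[0,1]$ and sum to $k$.

\begin{lemma}\label{lem:width}
Let $J=\{i:\ell_i\le\lambda\}$. Let $T$ be the set of vectors $z$ supported on $J$ with $\|z\|_1\le a$ and $\|z\|\le b$. Then $\gw(P_LT)\le ua+b\sqrt{3\lambda k}/u$ for every $u>0$.
\end{lemma}
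\begin{proof}
The vector $h=P_Lg$ has coordinates $h_i\sim\mathcal N(0,\ell_i)$. From $|h_i|\le u+h_i^2/u$ and Cauchy--Schwarz, every $z\in T$ satisfies
\[
\inr g{P_Lz}=\inr hz\le ua+\frac bu\Big(\sum_{i\in J}h_i^4\Big)^{1/2}.
\]
Finally, $\E\sum_{i\in J}h_i^4=3\sum_{i\in J}\ell_i^2\le3\lambda k$.
\end{proof}

\begin{lemma}\label{lem:nets}
The following hold with an absolute constant $C$.
\begin{enumerate}[(a)]
\item The set $S_0$ of unit vectors $x\in L$ with $\LCD(x)<\gamma^2\sqrt k$, if nonempty, has $\gw(S_0)\le9\gamma\sqrt k$.
\item For $D>0$, the set $T_D=\{w\in L:\|w\|\le2D,\ \dist(w,\Z^n)\le\alpha\sqrt k\}$ can be covered by $C^k(1+D/\sqrt k)^k\alpha^{-k/4}$ balls of radius $2\alpha\sqrt k$.
\end{enumerate}
\end{lemma}

A volume argument would give $\alpha^{-k}$ in (b). The saving of $\alpha^{3k/4}$ is what makes the union bound below succeed.

\begin{proof}
We use that $\|z\|_1\le\|z\|^2$ for $z\in\Z^n$.

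(a) For $x\in S_0$ there are $0<\theta<\gamma^2\sqrt k$ and $z\in\Z^n$ with $\|\theta x-z\|<\gamma\theta$. Then $z'=z/\theta$ satisfies $\|z'\|\le2$, $\|z'\|_1\le4\theta\le4\gamma^2\sqrt k$ and $\|x-P_Lz'\|\le\gamma$. Hence $\inr gx\le\gamma\|P_Lg\|+\inr g{P_Lz'}$. Lemma~\ref{lem:width} with $\lambda=1$ and $u=1/\gamma$ gives $\gw(S_0)\le(1+4+2\sqrt3)\gamma\sqrt k$.

(b) Let $\Lambda=\{z\in\Z^n:\|z\|\le\sqrt k/4\}$, so that $\|z\|_1\le k/16$ on $\Lambda$. We first cover $P_L\Lambda$. Put $\lambda=\alpha^4$ and $J=\{i:\ell_i\le\lambda\}$, and split each $z\in\Lambda$ as $z_J+z_{J^c}$. Since $|J^c|\le k/\lambda$, the number of possible $z_{J^c}$ is at most
\[
\sum_{z\in\Z^{J^c}}\lambda^{\|z\|_1-k/16}=\lambda^{-k/16}\Big(\frac{1+\lambda}{1-\lambda}\Big)^{|J^c|}\le\alpha^{-k/4}e^{3k}.
\]
By Lemma~\ref{lem:width} with $u=\alpha$, the set of possible $P_Lz_J$ has width at most $\alpha k/16+\sqrt3\,\alpha k/4\le\alpha k$. By (F3), it has an $\alpha\sqrt k$-net of size $e^{Ck}$. So $P_L\Lambda$ is covered by $C^k\alpha^{-k/4}$ balls of radius $\alpha\sqrt k$.

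By the usual volume bound in $L$, we can split $T_D$ into at most $(1+64D/\sqrt k)^k$ pieces of diameter at most $\sqrt k/8$. In each piece fix a point $w_0$ and a nearest integer vector $z_0$. Let $w$ lie in the same piece, with nearest integer vector $z$. Then $\|z-z_0\|\le\sqrt k/8+2\alpha\sqrt k\le\sqrt k/4$, so $z-z_0\in\Lambda$. Also $\|w-P_Lz\|\le\alpha\sqrt k$. Thus the piece lies within distance $\alpha\sqrt k$ of $P_Lz_0+P_L\Lambda$, and the claim follows.
\end{proof}

With these nets, the level-set argument of \cite{RV08,RV09} can be run inside $L$.

\begin{lemma}\label{lem:structure}
There are $\gamma,\alpha\in(0,1/16]$ and $0<c_3\le c_2\alpha^2$, depending only on $\nu$, such that the following holds with probability at least $1-Ce^{-ck}$. Every unit vector $x\in L$ orthogonal to $v_1,\dots,v_{k-2}$ has $\LCD(x)\ge e^{c_3k}$.
\end{lemma}
\begin{proof}
Let $B$ be the matrix with rows $v_1^T,\dots,v_{k-2}^T$. By (F2), we may intersect every bad event with the event $\|BP_L\|\le C_1\sqrt k$.

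\emph{Small denominators.} For a fixed unit vector $x$, the coordinates of $Bx$ are i.i.d.\ and satisfy \eqref{eq:xi}. So (F1) gives $\p(\|Bx\|\le\sqrt k/4)\le2e^{-ck}$. By Lemma~\ref{lem:nets}(a) and (F3), $S_0$ has a $1/(4C_1)$-net of size $\exp(C\gamma^2k)$. If $Bx=0$ for some $x\in S_0$, then some net point $x'$ has $\|Bx'\|\le\sqrt k/4$. We fix $\gamma$ so small that the union bound gives probability at most $2e^{-ck/2}$. This choice does not depend on $\alpha$. Until $\alpha$ is chosen, constants may depend on $\gamma$ but not on $\alpha$.

\emph{Large denominators.} Put $c_3=\min\{1,c_2\alpha^2\}$. For $\gamma^2\sqrt k\le D\le e^{c_3k}$, let $S_D$ be the set of unit vectors $x\in L$ with $D\le\LCD(x)<2D$. By continuity, the set $\{\LCD(x)\,x:x\in S_D\}$ is contained in $T_D$. By Lemma~\ref{lem:nets}(b), it has a $4\alpha\sqrt k$-net consisting of at most $(CD/\sqrt k)^k\alpha^{-k/4}$ of its own points. If $Bx=0$ for some $x\in S_D$, then some net point $\LCD(x')\,x'$, with $x'\in S_D$, satisfies
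\[
\|Bx'\|\le\frac{4C_1\alpha k}D\le t_0\sqrt{k-2},\qquad\text{where }\ t_0=\frac{8C_1\alpha\sqrt k}D .
\]
If $k$ is large in terms of $\alpha$, then $\alpha\sqrt k\ge1$ and $t_0\ge C_2/D\ge e^{-c_2\alpha^2k}$. Lemma~\ref{lem:smallball} with $b=0$ then gives $\p(|\inr v{x'}|\le t)\le Ct$ for all $t\ge t_0$. By (F5) and a union bound, the bad event for $S_D$ has probability at most
\[
\Big(\frac{CD}{\sqrt k}\Big)^k\alpha^{-k/4}\Big(\frac{C\alpha\sqrt k}D\Big)^{k-2}\le(C'\alpha^{3/4})^kD^2 .
\]
Fix $\alpha$ with $C'\alpha^{3/4}\le e^{-3}$. As $D\le e^k$, the last bound is at most $e^{-k}$. Summing over the $O(k)$ values $D=2^j\gamma^2\sqrt k\le e^{c_3k}$ finishes the proof.
\end{proof}

Call a nonzero subspace $H$ \emph{good} if it contains a subspace of dimension $\min\{2,\dim H\}$ whose unit vectors all have $\LCD$ at least $e^{c_3k}$. Put $\eta=e^{-c_3k/2}$. For large $k$ we have $\eta\ge C_2e^{-c_3k}$ and $\eta^2\ge e^{-c_2\alpha^2k}$. So Lemma~\ref{lem:smallball} shows that for good $H$,
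\begin{equation}\label{eq:good}
\E\big[e^{\inr vb};\ \|P_Hv\|\le\eps\big]\le C\eps^{\min\{2,\dim H\}}
\qquad\text{whenever }\|b\|\le1\text{ and }\eps\ge\eta .
\end{equation}

\subsection{Imposing one equation at a time}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Replacing $x_0$ by $x_0-P_Lx_0$, we may assume $x_0\perp L$. Let
\[
H_j=L\cap\{v_1,\dots,v_j\}^\perp,\qquad d_j=\|P_{H_{j-1}}v_j\|,
\]
with $H_0=L$. Let $\G_j$ be the event that $H_{i-1}$ is good and $d_i>\eta$ for all $1\le i\le j$.

On the event of Lemma~\ref{lem:structure}, all of $H_0,\dots,H_{k-1}$ are good. Indeed, $H_{k-2}$ has dimension at least $2$, lies in all the earlier subspaces, and contains $H_{k-1}\ne\{0\}$. Since $v_i$ is independent of $H_{i-1}$, \eqref{eq:good} gives
\begin{equation}\label{eq:Gk}
\p(\G_k^c)\le Ce^{-ck}+Ck\eta\le Ce^{-ck}.
\end{equation}

On $\G_j$ we have $\dim H_j=k-j$, and we define recursively
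\[
\rho_j=y_j-\inr{v_j}{x_{j-1}},\qquad x_j=x_{j-1}+\frac{\rho_j}{d_j^2}\,P_{H_{j-1}}v_j .
\]
By induction, $x_j$ lies in $x_0+L$, is orthogonal to $H_j$, and satisfies $\inr{v_i}{x_j}=y_i$ for $i\le j$. In particular,
\begin{equation}\label{eq:pyth}
\|x_j\|^2=\|x_{j-1}\|^2+\rho_j^2/d_j^2 .
\end{equation}
On $\G_k$, the map $V^T$ is injective on $L$ and $x=x_k$.

\medskip\noindent\emph{One step.}
Let $j\le k-1$ and $m=k-j+1\ge2$. Condition on values of $v_1,\dots,v_{j-1}$ for which $\G_{j-1}$ holds and $H_{j-1}$ is good. Then $\dim H_{j-1}=m$. Write $\rho=\rho_j$, $d=d_j$ and $q=\|x_{j-1}\|^2+y_j^2$. By \eqref{eq:xi}, $\E\rho^2=q$ and $\E\rho^4\le Cq^2$.

When $d\ge\sqrt m/2$, we have $m/d^2\le1+4|d^2-m|/m$. So Cauchy--Schwarz and (F1) give a constant $C_3$ with
\begin{equation}\label{eq:bulk}
\E\big[m\rho^2/d^2;\ d\ge\sqrt m/2\big]\le\big(1+C_3/\sqrt m\big)\,q .
\end{equation}
By \eqref{eq:good}, $\p(\eta<d\le\eps)\le C\eps^2$ for all $\eps>0$, and hence $\E[d^{-3/2};d>\eta]\le C$. H\"older's inequality with exponents $4$, $3/2$ and $12$, together with (F1), gives
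\begin{equation}\label{eq:edge}
\E\big[\sqrt m\,|\rho|/d;\ \eta<d<\sqrt m/2\big]\le C\sqrt{mq}\,e^{-cm/12}\le Cm^{-3/2}\sqrt q .
\end{equation}

\medskip\noindent\emph{The potential.}
On $\G_j$, define
\[
\Psi_j=(k-j+1)\|x_j\|^2+(1+C_3)\sum_{i>j}y_i^2 .
\]
Keep the conditioning above, and put $\Psi'=m\|x_{j-1}\|^2+(1+C_3)\sum_{i>j}y_i^2$. By \eqref{eq:pyth},
\[
\Psi_j=\Psi'+m\rho^2/d^2,\qquad\Psi_{j-1}=\Psi'+\|x_{j-1}\|^2+(1+C_3)y_j^2 .
\]
It follows that $q\le\Psi_{j-1}$ and
\[
\Psi'+(1+C_3/\sqrt m)\,q\le\Psi_{j-1}+C_3\|x_{j-1}\|^2/\sqrt m\le(1+C_3m^{-3/2})\,\Psi_{j-1}.
\]
On the event $d>\eta$ we also have
\[
\sqrt{\Psi_j}\le\Big(\Psi'+\frac{m\rho^2}{d^2}\one_{\{d\ge\sqrt m/2\}}\Big)^{1/2}+\frac{\sqrt m\,|\rho|}{d}\,\one_{\{\eta<d<\sqrt m/2\}} .
\]
Use Jensen's inequality and \eqref{eq:bulk} for the first term, and \eqref{eq:edge} for the second. This gives
\[
\E\big[\sqrt{\Psi_j};\ d>\eta\big]\le(1+Cm^{-3/2})\sqrt{\Psi_{j-1}} .
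\]
Removing the conditioning, we obtain $\E[\sqrt{\Psi_j};\G_j]\le(1+Cm^{-3/2})\,\E[\sqrt{\Psi_{j-1}};\G_{j-1}]$. Since $\sum_mm^{-3/2}<\infty$, iterating yields
\begin{equation}\label{eq:pot}
\E\big[\sqrt{\Psi_{k-1}};\G_{k-1}\big]\le C\sqrt{\Psi_0}\le C\big(\sqrt k\,\|x_0\|+\|y\|\big).
\end{equation}

\medskip\noindent\emph{The last step.}
Condition on values of $v_1,\dots,v_{k-1}$ for which $\G_{k-1}$ holds and the line $H_{k-1}$ is good. Write $\Psi=\Psi_{k-1}$. We claim that
\begin{equation}\label{eq:last}
\p(d_k>\eta,\ \|x_k\|\ge t)\le C\sqrt\Psi/t .
\end{equation}
If $\Psi=0$, then $x_k=0$. Otherwise put $u=t/\sqrt\Psi$; we may assume $u\ge2$. The vector $b=x_{k-1}/\sqrt\Psi$ has norm at most $1$, and $|y_k|\le\sqrt\Psi$. So \eqref{eq:pyth} gives
\[
\|x_k\|\le\sqrt\Psi\,\Big(1+\frac{1+|\inr{v_k}b|}{d_k}\Big).
\]
Thus $\|x_k\|\ge t$ forces $d_k\le2(i+2)/u$, where $i=\lfloor|\inr{v_k}b|\rfloor$. By \eqref{eq:good}, applied to $b$ and to $-b$,
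\[
\p\big(\eta<d_k\le\eps,\ |\inr{v_k}b|\ge i\big)\le Ce^{-i}\eps\qquad\text{for all }\eps>0\text{ and integers }i\ge0 .
\]
Taking $\eps=2(i+2)/u$ and summing over $i$ proves \eqref{eq:last}.

By \eqref{eq:last} and \eqref{eq:pot}, $\p(\G_k\cap\{\|x\|\ge t\})\le C(\sqrt k\|x_0\|+\|y\|)/t$. Adding \eqref{eq:Gk} completes the proof.
\end{proof}

\begin{remark}\label{rmk:signs}
Theorem~\ref{thm:subg} differs from Theorem~\ref{thm:main}(a) by an additive term and by the exact rank hypothesis. Both are needed when $\xi$ is a random sign.

For the additive term we extend the example of \cite{SS}. Suppose $M^T(e_1-e_2)=0$. With probability $2^{-k}$ the first two rows of $U$ agree, and then $M+UV^T$ is singular.

For the rank hypothesis, let $k$ be even and $M=\diag(0,s,\dots,s)$. With probability at least $c/\sqrt k$, the first rows of $U$ and $V$ are orthogonal, so the top left entry of $A=M+UV^T$ vanishes. On this event the Schur complement of the lower right $(n-1)\times(n-1)$ block of $A$ tends to $0$ as $s\to\infty$, and hence $s_n(A)\to0$. Meanwhile $K\to\sqrt k$. So a bound at scale $\eps/K$ that covers all matrices of rank at least $n-k$ must carry an additive term of order at least $1/\sqrt k$.
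\end{remark}

\end{document}
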